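\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Osc}{\operatorname{Osc}}

\begin{document}

\title{On the spectral type of the quantum stack in a random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hamiltonian $H=T+U$ of a stack of spins which are added and removed
at one end and are exposed to an i.i.d. random field. Aizenman and Warzel proved
that at weak disorder the absolutely continuous spectrum of $H$ covers the real
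line, and asked whether it is pure. We show that it is. In fact, at every disorder
strength the spectrum is purely absolutely continuous, purely singular continuous,
or pure point.

For bounded fields with a bounded density we prove that the absolutely continuous
phase is open. In particular, there is no absolutely continuous spectrum at a
point of transition.

We also show that all three types occur. There are field distributions, with
bounded density and finite mean, for which the spectrum is almost surely purely
singular continuous on the whole line.
\end{abstract}

\tableofcontents

\section{Introduction}

The Anderson model on a regular tree has absolutely continuous spectrum at weak
disorder, see \cite{Klein}, \cite{ASW}, \cite{FHS} and \cite{AW13}. Its analysis
draws on a large supply of randomness, one independent variable for each vertex.
A many-particle Hamiltonian can also be regarded as a Schr\"odinger operator on a
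graph of exponential growth, but there $n$ random variables have to serve about
$2^n$ vertices.

The quantum stack combines this scarcity of randomness with the geometry of a
tree. It was introduced by Jobst, Warzel, Altland and Pollmann \cite{JWAP}, and
its spectral transition was established by Aizenman and Warzel \cite{AW}.

\subsection{The stack model}

Let $\T$ be the binary tree of all finite words $x=(\sigma_1,\dots,\sigma_n)$,
$\sigma_j=\pm1$. Its root $o$ is the empty word. We write $|x|=n$ for the level of
$x$, $x_j$ for its ancestor at level $j$, and $\hat x$ for its sibling.

Let $\mathcal P$ be the set of even probability densities $\rho$ on $\R$ such that
\[
\|\rho\|:=\int(1+|t|)\,|\rho(t)|\,dt<\infty .
\]
For $M\ge1$ let $\mathcal P(M)$ consist of those $\rho\in\mathcal P$ which are
supported in $[-M,M]$ and bounded by $M$.

\begin{definition}
Let the fields $a=(a_1,a_2,\dots)$ be i.i.d. with density $\rho\in\mathcal P$.
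The \emph{stack Hamiltonian} $H=H(a)$ acts in $\ell^2(\T)$ by
\[
(H\psi)(x)=\sum_{y\sim x}\psi(y)+U(x)\psi(x),\qquad
U(x)=\sum_{j=1}^{|x|}a_j\sigma_j .
\]
\end{definition}

The adjacency operator $T$ is bounded, so $H$ is self-adjoint on the domain of $U$.
The disorder strength $\lambda>0$ is introduced by passing from $\rho$ to
$\rho_\lambda(t)=\lambda^{-1}\rho(t/\lambda)$. For bounded even densities of compact
support the following is proved in \cite[Theorems 1.1--1.4]{AW}. All statements
hold almost surely.

\begin{itemize}
\item The spectrum of $H$ is $\R$. Depending only on $\rho$ and $\lambda$, its
absolutely continuous part is either empty or equal to $\R$.
\item For large $\lambda$ the spectrum is pure point, with dynamical localization.
\item For small $\lambda$ the absolutely continuous spectrum is $\R$.
\end{itemize}

The list of open problems in \cite[Section 7]{AW} begins with two questions on the
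phase diagram.

\begin{description}
\item[(a)] When the absolutely continuous spectrum is present, is it pure, or can
singular spectrum be embedded in it?
\item[(b)] When it is absent, is the spectrum always pure point, or is there a range
of $\lambda$ with singular continuous spectrum?
\end{description}

\subsection{Outline}

Section 2 collects the facts about Stieltjes transforms that we need. In Section 3
we answer question (a), for every $\rho\in\mathcal P$ and hence for every $\lambda$.
Theorem \ref{thm:pure} says that different spectral types never coexist. The
spectrum is Lebesgue of infinite multiplicity, or simple and singular continuous,
or simple and pure point.

For independent potentials, results of this kind come from averaging over the
potential at one site, see Simon and Wolff \cite{SW}, Jak\v{s}i\'c and Last
\cite{JL1}, \cite{JL2}, and the observation of Shamis in \cite[Section 2.2]{AW13}.
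In the stack each field is coupled to an operator of infinite rank and of both
signs. We average over the first field while moving the energy with it, which makes
the perturbation monotone. The same change of variables underlies the fractional
moment bound of \cite[Section 4]{AW}.

In Sections 4 and 5 we prove that the absolutely continuous phase is open in
$\mathcal P(M)$ (Theorem \ref{thm:open}), so that the transition is continuous. The
closest earlier results are those of Aizenman, Sims and Warzel \cite{ASW} and
\cite[Theorem 1.4]{AW}, which concern weak disorder. From \cite{ASW} we take the idea
of playing the weak continuity of the logarithm of the Green function against a
gain produced by fluctuations. We perturb an arbitrary point of the phase, where
the Green function is itself random and unknown. The gain is therefore collected
along a random ray which follows the current of the unperturbed operator.

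Section 6 concerns question (b). We show that purely singular continuous spectrum
occurs for some bounded densities $\rho\in\mathcal P$ (Theorem \ref{thm:sc}). Thus in
the class $\mathcal P$ the absence of absolutely continuous spectrum does not imply
localization. The proof combines Theorem \ref{thm:open} with a category argument of
the kind introduced by Simon \cite{Simon}. It does not give compact support. For
bounded fields, and for a whole range of $\lambda$, question (b) remains open.

\section{Preliminaries}

We write $|A|$ for Lebesgue measure and $\gamma(dE)=dE/(\pi(1+E^2))$ for the Cauchy
distribution. The shift of the fields is $Sa=(a_2,a_3,\dots)$.

\subsection{Stieltjes transforms}

Let $\mathcal S$ be the set of functions $f(z)=\int(t-z)^{-1}\mu(dt)$, where $\mu$ is
a probability measure. Equivalently, $f$ maps the upper half-plane $\mathbb C_+$
analytically into itself and $iyf(iy)\to-1$ as $y\to\infty$. The following facts are
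classical, see \cite{AWbook}, \cite{Garnett} and \cite{SW}.

\begin{description}
\item[(S1)] The limit $f(E)=f(E+i0)$ exists, and is finite and non-zero, for a.e. $E$.
The absolutely continuous part of $\mu$ has density $\pi^{-1}\im f$. The singular
part is carried by the set where $\im f(E+i\eta)\to\infty$ as $\eta\downarrow0$. For
every $E$ we have $-i\eta f(E+i\eta)\to\mu(\{E\})$.

\item[(S2)] As $\eta\downarrow0$, the ratio $\im f(E+i\eta)/\eta$ increases to
$D_f(E):=\int(t-E)^{-2}\mu(dt)$. If $D_f(E)<\infty$, then $f(E)$ exists, is real, and
$f(E+i\eta)=f(E)+i\eta D_f(E)+o(\eta)$.

\item[(S3)] $|\{E:|f(E)|>s\}|\le C/s$ for all $s>0$, with an absolute constant $C$.
\end{description}

We will also use the bounded harmonic function
\[
\vartheta(w)=|w|^{2i}\,\frac{\cosh(2\arg w-\pi)}{\cosh\pi},\qquad 0\le\arg w\le\pi .
\]
Its modulus is $1$ for real $w\ne0$ and is less than $1$ in $\mathbb C_+$.

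\begin{description}
\item[(S4)] For $f\in\mathcal S$ the norm of $\log|f|$ in $L^2(\gamma)$ is at most
$\bigl|\log|f(i)|\bigr|+\pi$. If $f_k,f\in\mathcal S$ and $f_k\to f$ pointwise in
$\mathbb C_+$, then on the real line $\log|f_k|\to\log|f|$ and
$\vartheta(f_k)\to\vartheta(f)$ weakly in $L^2(\gamma)$.
\end{description}

Indeed, $\log f$ has imaginary part in $(0,\pi)$, which gives the bound. Both $\log|f|$
and $\vartheta(f)$ are Poisson integrals of their boundary values, and the Poisson
kernels, taken as densities with respect to $\gamma$, form a total set in $L^2(\gamma)$.

\subsection{The recursion}

For $t\in\R$ define $\Phi_t:\mathcal S\to\mathcal S$ by
\[
(\Phi_tf)(z)=-\frac1{z+f(z-t)+f(z+t)} .
\]
For $z=E+i\eta$ we have
\begin{equation}\label{eq:im}
\im\Phi_tf(z)=|\Phi_tf(z)|^2\bigl(\eta+\im f(z-t)+\im f(z+t)\bigr),
\end{equation}
and (S3) implies
\begin{equation}\label{eq:small}
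\bigl|\{E:\ |E|\le s/3,\ |\Phi_tf(E)|<1/s\}\bigr|\le C/s .
\end{equation}

Let $\mu_n$ be the spectral measure of $\delta_o$ for $H(S^na)$, and let
$g_n\in\mathcal S$ be its Stieltjes transform. The restriction of $H$ to the subtree
rooted at $x$ is a copy of $H(S^{|x|}a)+U(x)$. Hence the Schur complement formula gives
\begin{equation}\label{eq:rec}
g_n=\Phi_{a_{n+1}}g_{n+1}.
\end{equation}
In the supremum norm on $\{\im z\ge2\}$ each $\Phi_t$ is a contraction with constant
$1/2$. By Montel's theorem, for every $z\in\mathbb C_+$,
\begin{equation}\label{eq:forget}
\sup_{a}\ \sup_{f\in\mathcal S}\ |\Phi_{a_1}\cdots\Phi_{a_N}f(z)-g_0(z)|\to0
\qquad(N\to\infty).
\end{equation}

\subsection{Signed sums}

The pairing of fields in the next lemma is taken from \cite[Proposition 2.3]{AW}.

\begin{lemma}\label{lem:sums}
Let $\rho\in\mathcal P$ and $r>0$. There is $c>0$ such that, with probability tending
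to $1$ as $n\to\infty$, one can select at most $n$ vertices $x$ of level $n$ for which
the intervals $U(x)+[-r/2,r/2]$ cover $[-cn,cn]$.
\end{lemma}

\begin{proof}
Opposite signs at the places $2i-1$ and $2i$ contribute $\pm d_i$, where
$d_i=|a_{2i}-a_{2i-1}|$. Call a pair short if $d_i\le r/2$. For the other pairs, and for
a possible unpaired field, choose each sign against the current partial sum. Their
total is then at most $2\max_{j\le n}|a_j|=o(n)$ in modulus. By the law of large numbers
the $d_i$ of the short pairs add up to at least $2cn$, for some $c>0$. Give all of them
the sign minus, and then reverse these signs one at a time. Each reversal increases
$U$ by at most $r$.
\end{proof}

\section{Purity of the spectrum}

\begin{theorem}\label{thm:pure}
For every $\rho\in\mathcal P$ exactly one of the following statements holds with
probability one.
\begin{description}
\item[(ac)] $\im g_0(E)>0$ for a.e. $E$, and $H$ is unitarily equivalent to
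multiplication by $E$ in $L^2(\R;\ell^2)$.
\item[(sc)] $\im g_0(E)=0$ and $D_{g_0}(E)=\infty$ for a.e. $E$. The spectrum of $H$ is
$\R$, and it is simple and purely singular continuous.
\item[(pp)] $D_{g_0}(E)<\infty$ for a.e. $E$. The spectrum of $H$ is simple and pure point.
\end{description}
\end{theorem}

We say accordingly that $\rho$ is \emph{of type} (ac), (sc) or (pp). The proof rests on
two lemmas. The first is a version of \cite[Proposition 3.3]{AW}.

\begin{lemma}\label{lem:01}
Let $W(a)\subset\R$ be a jointly measurable random set such that, up to null sets,
$W(a)\supset W(Sa)\pm a_1$. Then either $|W|=0$ a.s. or $|\R\setminus W|=0$ a.s.
\end{lemma}

\begin{proof}
The event $\{|W|>0\}$ contains its preimage under $S$, so it has probability $0$ or $1$.
Suppose that it is $1$, and fix $\delta,R>0$. By the density theorem there are $r\le1$
and $K$ such that, with probability at least $1-\delta$, some interval $J\subset[-K,K]$
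of length $r$ satisfies $|J\setminus W|\le\delta r$. Apply this to $W(S^na)$, and note
that $W(a)\supset W(S^na)+U(x)$ for $|x|=n$. For large $n$, by Lemma \ref{lem:sums}, the
intervals $J+U(x)$ cover $[-R,R]$ outside a further event of probability $\delta$. A
minimal subcover has total length at most $4(R+1)$. Thus
$|[-R,R]\setminus W(a)|\le4(R+1)\delta$ with probability at least $1-2\delta$. Let
$\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:av}
Fix $Sa$ and a Borel set $N$ with $|N|=0$. Then $\mu_0(N+a_1)=\mu_0(N-a_1)=0$ for
Lebesgue a.e. $a_1$.
\end{lemma}

\begin{proof}
Write $t=a_1$ and $\nu_t(B)=\mu_0(B+t)$. The Stieltjes transform of $\nu_t$ at
$w\in\mathbb C_+$ is
\[
g_0(w+t)=-\frac1{w+t+g_1(w)+g_1(w+2t)} .
\]
The right-hand side is a bounded analytic function of $t$ in $\{\im t\ge0\}$. Its integral
against $\gamma(dt)$ is therefore its value at $t=i$, which has modulus at most $1$. So the
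measure $\int\nu_t\,\gamma(dt)$ has a bounded Stieltjes transform and is absolutely
continuous. Hence $\nu_t(N)=0$ for a.e. $t$. Since $\Phi_t=\Phi_{-t}$, the statement for
$N-a_1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
By \eqref{eq:im}, (S1) and (S2), Lemma \ref{lem:01} applies to both sets
\[
W_1=\{E: g_0(E)\text{ exists and lies in }\mathbb C_+\}\ \subset\
W_2=\{E:D_{g_0}(E)=\infty\}.
\]
There are three cases: (ac) $W_1$ has full measure; (sc) $W_1$ is null and $W_2$ has full
measure; (pp) $W_2$ is null. We first determine the type of $\mu_0$ from the identity
\begin{equation}\label{eq:inv}
-1/g_0(E+i\eta)=E+i\eta+g_1(E-a_1+i\eta)+g_1(E+a_1+i\eta).
\end{equation}

\underline{Case (ac).} The singular part of $\mu_0$ is carried by the points where
\eqref{eq:inv} tends to $0$. At such a point $\im g_1(E-a_1+i\eta)\to0$, so $E-a_1$ lies in
the null set $\R\setminus W_1(Sa)$. By Lemma \ref{lem:av}, $\mu_0$ is a.s. absolutely continuous.

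\underline{Case (sc).} The measure $\mu_0$ is singular. If $E$ is an atom, the imaginary part
of \eqref{eq:inv} is $O(\eta)$, so $E-a_1$ lies in the null set $\R\setminus W_2(Sa)$. By Lemma
\ref{lem:av} there are a.s. no atoms. The support of $\mu_0$ is $\R$, since $D_{g_0}$ is finite
outside it.

\underline{Case (pp).} Again $\mu_0$ is singular. For $\mu_0$-a.e. $E$ the expression
\eqref{eq:inv} tends to $0$ and, by Lemma \ref{lem:av}, both numbers $D_{g_1}(E\pm a_1)$ are
finite. By (S2), \eqref{eq:inv} is then $O(\eta)$, so $E$ is an atom. Thus $\mu_0$ is a.s. pure point.

The same conclusions hold a.s. for all $\mu_n$. It remains to pass from the vector $\delta_o$
to the whole space. Let $\psi$ be orthogonal to the cyclic subspace of $\delta_o$. Let $H_\pm$
and $\psi_\pm$ be the restrictions of $H$ and $\psi$ to the subtrees rooted at the two children
$\pm$ of $o$. Both $\psi$ and $(H-z)^{-1}\psi$ vanish at $o$. Therefore
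\begin{equation}\label{eq:split}
(H-z)^{-1}\psi=\bigoplus_\pm(H_\pm-z)^{-1}\psi_\pm,\qquad
\sum_\pm\langle\delta_\pm,(H_\pm-z)^{-1}\psi_\pm\rangle=0 .
\end{equation}

In case (ac), every $\psi$ in the singular subspace of $H$ is orthogonal to the cyclic subspace
of $\delta_o$. So $\psi(o)=0$, and by the first identity in \eqref{eq:split} the vectors
$\psi_\pm$ lie in the singular subspaces of $H_\pm$. Induction on the level gives $\psi=0$.
Cutting the edges between levels $n-1$ and $n$ is a perturbation of finite rank, and it produces
$2^n$ summands, each having a spectral measure equivalent to Lebesgue measure. By the
Kato--Rosenblum theorem the multiplicity of $H$ is a.e. at least $2^n$, for every $n$.

In the other two cases $\mu_1$ is carried by a null set $N$, and $\mu_1(N+2t)=0$ for a.e. $t$ by
Fubini's theorem. So the spectral measures $\mu_1(\cdot\mp a_1)$ of $\delta_\pm$ for $H_\pm$ are
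a.s. mutually singular. The two terms in the second identity of \eqref{eq:split} are Stieltjes
transforms of complex measures which are absolutely continuous with respect to these two
measures. Hence both terms vanish, that is, $\psi_\pm$ is orthogonal to the cyclic subspace of
$\delta_\pm$ for $H_\pm$. Induction again gives $\psi=0$. Thus $\delta_o$ is cyclic.
\end{proof}

Together with \cite[Theorem 1.4]{AW} this gives the following.

\begin{corollary}\label{cor:weak}
Let $\rho\in\mathcal P(M)$. For all sufficiently small $\lambda$ the density $\rho_\lambda$ is of
type (ac), so the spectrum of $H$ is a.s. purely absolutely continuous.
\end{corollary}

\begin{remark}
The type can be read off at the single energy $E=0$. The symmetry $f(-\bar z)=-\overline{f(z)}$
is preserved by $\Phi_t$, so by \eqref{eq:forget} every $g_n$ has it. Hence
$g_0(i\eta)=i/(\eta+2\im g_1(a_1+i\eta))$. Almost surely, $g_0(i\eta)$ stays bounded exactly for
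type (ac), and $0$ is an eigenvalue of $H$ exactly for type (pp).
\end{remark}

We will detect the type by the functionals
\begin{gather*}
A_\eta(\rho)=\E\int\min\{1,\im g_0(E+i\eta)\}\,\gamma(dE),\\
B_\eta(\rho)=\E\int\frac{\eta}{\eta+\im g_0(E+i\eta)}\,\gamma(dE).
\end{gather*}
Let $A_0$ and $B_0$ be their limits as $\eta\downarrow0$. Then $A_0>0$ exactly for type (ac), and
$B_0>0$ exactly for type (pp).

\begin{lemma}\label{lem:AB}
For $0<\eta\le1$ the functionals $A_\eta$ and $B_\eta$ are continuous in the $L^1$ norm, and
$A_0\le2A_\eta$, $B_0\le B_\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:forget}, $g_0(z)$ is a uniform limit of bounded functions of finitely many fields.
This gives the continuity. The bound for $B_0$ follows from (S2). Let $P_\eta$ be the Poisson
kernel. We have $\im g_0(\cdot+i\eta)\ge P_\eta*\im g_0$, and the bound for $A_0$ follows from
Jensen's inequality and $P_1*P_\eta=P_{1+\eta}\ge P_1/2$.
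\end{proof}

\section{The random ray}

In this section $\rho\in\mathcal P(M)$. We let the energy $E$ be uniform on $[0,1]$ and independent
of the fields, and use $\mathbf P$, $\mathbf E$ when this extra averaging is included. Put
$E_x=E-U(x)$. Along a path we have
\begin{equation}\label{eq:energies}
E_{x_{j-1}}=E_{x_j}+\sigma_ja_j,\qquad E_{\hat x_j}=E_{x_j}+2\sigma_ja_j .
\end{equation}
The first lemma is a form of the telescopic estimate of \cite[Section 4.3]{AW}.

\begin{lemma}\label{lem:tel}
Fix $x$ with $|x|=n$, and let $\zeta$ be a random element independent of $E,a_1,\dots,a_n$. Let
$F_j\ge0$ be functions of $(E_{x_j},a_j,\dots,a_n,\zeta)$ such that $\int F_j\,\rho(a_j)\,da_j\le C$
for a.e. value of the other arguments. Then $\mathbf E\prod_{j=1}^nF_j\le(2Mn+1)C^n$.
\end{lemma}

\begin{proof}
Replace the variable $E$ by $E_x$, and enlarge its range to $[-Mn,Mn+1]$. In the new variables
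$E_{x_j}$ does not depend on $a_1,\dots,a_j$. Integrate over $a_1,a_2,\dots,a_n$ in this order.
\end{proof}

Let $f_n$ be a random element of $\mathcal S$ independent of $E,a_1,\dots,a_n$. Put
$f_{j-1}=\Phi_{a_j}f_j$ and
\[
Z_n=\max_{|x|=n}\ \sum_{j=1}^n\log\max\bigl\{1,\ |f_{j-1}(E_{x_{j-1}})|,\ |f_j(E_{\hat x_j})|\bigr\}.
\]
Fix $e=E_{x_j}$ and write $t=\sigma_ja_j$. By \eqref{eq:energies},
\[
f_{j-1}(E_{x_{j-1}})=-\frac1{e+t+f_j(e)+f_j(e+2t)},\qquad f_j(E_{\hat x_j})=f_j(e+2t).
\]
As functions of $t$, the first expression and twice the second belong to $\mathcal S$. So (S3) and
Lemma \ref{lem:tel}, summed over the $2^n$ vertices, give
\begin{equation}\label{eq:Z}
\mathbf E\,e^{Z_n/2}\le(2Mn+1)\,C^n ,
\end{equation}
where $C$ depends only on an upper bound for $\|\rho\|_\infty$.

From now on let $\rho$ be of type (ac). Put $\Gamma(x)=g_{|x|}(E_x)$ and $Y(x)=\im\Gamma(x)$. Almost
surely all $Y(x)$ are positive. Define
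\[
p(x)=\frac{Y(x)}{Y(x)+Y(\hat x)},\qquad Q(x)=\prod_{j=1}^{|x|}p(x_j).
\]
By \eqref{eq:im},
\begin{equation}\label{eq:Q}
Q(x)=\frac{Y(x)}{Y(o)}\prod_{j=0}^{|x|-1}|\Gamma(x_j)|^2 .
\end{equation}
Thus $Q(x)$ is the fraction of the current injected at the root which passes through $x$. The
\emph{random ray} $o=\tau_0,\tau_1,\dots$ steps from a vertex to its child $x$ with probability
$p(x)$. We include this randomness in $\mathbf P$.

\begin{lemma}\label{lem:conf}
There is $C_0$, depending only on an upper bound for $\|\rho\|_\infty$, such that with probability
tending to $1$,
\[
\sum_{j<n}\bigl(\log^+|E_{\tau_j}|+\log^+|\Gamma(\tau_j)|\bigr)\le C_0n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Z} with $n+1$ in place of $n$, the sums of $\log^+|\Gamma(\tau_j)|$ and of
$\log^+|\Gamma(\hat\tau_j)|$ over $j\le n$ are at most $Cn$, with probability tending to $1$. Also
$Y(o)\ge e^{-n}$ with probability tending to $1$, and $Q(\tau_n)\ge4^{-n}$ with probability at least
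$1-2^{-n}$. On these events \eqref{eq:Q} gives $\sum_{j<n}\log^+|1/\Gamma(\tau_j)|\le C'n$. It remains
to use
\[
E_{\tau_j}=-1/\Gamma(\tau_j)-\Gamma(\tau_{j+1})-\Gamma(\hat\tau_{j+1}).\qedhere
\]
\end{proof}

\begin{definition}
Fix $\varepsilon>0$ and let $|x|=n$. An index $1\le j<n$ is \emph{regular} for $x$ if
\[
p(x_j),\ p(x_{j+1})\in[\varepsilon,1-\varepsilon]\qquad\text{and}\qquad
|\vartheta(\Gamma(x_j))|\le1-\varepsilon .
\]
Let $\mathcal G_n$ be the set of vertices $x$ of level $n$ which have at least $n/2$ regular indices
and satisfy
\[
Q(x)\ge4^{-n},\qquad |E_x|\le\sqrt n,\qquad|\Gamma(x)|\le\sqrt n .
\]
Let $\mathcal D_n$ be the set of pairs $(E,a)$ for which $Y(o)\ge1/n$ and
$Q(\mathcal G_n):=\sum_{x\in\mathcal G_n}Q(x)\ge1/2$.
\end{definition}

\begin{lemma}\label{lem:good}
There is $\varepsilon>0$ such that $\mathbf P(\mathcal D_n)\ge1/2$ for infinitely many $n$.
\end{lemma}

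\begin{proof}
It suffices to show that $\limsup_n\mathbf P(\tau_n\in\mathcal G_n)=1$. On the event of Lemma
\ref{lem:conf}, only $O(n/\log n)$ indices $j\in[n/2,n)$ satisfy
$\max\{|E_{\tau_j}|,|\Gamma(\tau_j)|\}>\sqrt j$. So the probability of this inequality tends to $0$
along a subsequence of $j$. It remains to count the regular indices.

Put $R=e^{100C_0}$ and $b=e^{200}$. For $0<\beta\le1/200$ let
\[
q_j=\bigl|\{e:\ |e|\le R+2M,\ \im g_j(e)\notin[\beta,1/\beta]\}\bigr| .
\]
Choose $\beta$ so small that $q_0>1/(Mb)$ has probability less than $1/200$. With probability tending
to $1$, each of the following holds for at most $n/100$ indices $1\le j<n$.
\begin{enumerate}
\item $|E_{\tau_j}|>R$. This follows from Lemma \ref{lem:conf}.
\item $q_j>1/(Mb)$. This follows from the ergodic theorem.
\item $p(\tau_j)<\beta$. Given $E$, $a$ and $\tau_{j-1}$, this has probability at most $\beta$.
\item $|E_{\tau_j}|\le R$, $q_j\le1/(Mb)$ and $Y(\hat\tau_j)\notin[\beta,1/\beta]$.
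\end{enumerate}
For the last item fix $x$ with $|x|=n$. Let $F_j=b$ if the three conditions hold for $x_j$, and
$F_j=1$ otherwise. By \eqref{eq:energies}, $\int F_j\,\rho(a_j)\,da_j\le2$. By Lemma \ref{lem:tel}, the
probability that some path has more than $n/100$ such indices is at most $(2Mn+1)4^ne^{-2n}$, which
tends to $0$.

All remaining indices satisfy $p(\tau_j)\ge\beta$ and $\beta\le Y(\hat\tau_j)\le1/\beta$. If $j$ and
$j+1$ are among them, then
\[
Y(\tau_j)\ge\beta^2,\qquad|\Gamma(\tau_j)|\le1/Y(\hat\tau_{j+1})\le1/\beta .
\]
Hence $\sin\arg\Gamma(\tau_j)\ge\beta^3$ and $1-p(\tau_j)\ge\beta^2/2$. So, for a suitable
$\varepsilon=\varepsilon(\beta)$, the index $j$ is regular whenever $j$, $j+1$ and $j+2$ all remain.
There are at least $n-3-12n/100$ such indices.
\end{proof}

\section{Stability of the absolutely continuous spectrum}

\begin{theorem}\label{thm:open}
Let $\rho\in\mathcal P(M)$ be of type (ac). Then there is $\delta>0$ such that every
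$\rho'\in\mathcal P(M)$ with $\|\rho'-\rho\|_1<\delta$ is of type (ac).
\end{theorem}

We will measure the size of $\im f$ by a number $m(f)$ which is bounded from above. We then show that,
if $f$ is close to $g_0$ inside $\mathbb C_+$ but nearly real on $\R$, a long block of the recursion
increases $m$ on average.

Let $\mathcal S_+$ be the set of $f\in\mathcal S$ which extend continuously to $\R$ with $\im f>0$ there.
It contains $f_*(z)=-1/(z+i)$ and is preserved by every $\Phi_t$. For a function $u$ on $[0,1]$ let $u^*$
be its non-increasing rearrangement. Fix $0<\alpha<1/4$, to be specified later, and put
\[
m(f)=\max_{|s|\le M}\ \frac2\alpha\int_{\alpha/2}^{\alpha}u_s^*(t)\,dt,\qquad
u_s(E)=\log\im f(s+E),\quad f\in\mathcal S_+ .
\]

\begin{lemma}\label{lem:m}
Let $f\in\mathcal S_+$.
\begin{description}
\item[(i)] $\im f\ge e^{m(f)}$ on a subset of $[-M,M+1]$ of measure at least $\alpha/2$. In particular,
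$m(f)\le\log(2\pi/\alpha)$.
\item[(ii)] $m(\Phi_tf)\ge m(f)-C_1$ for $|t|\le M$, where $C_1=C_1(M,\alpha)$.
\end{description}
\end{lemma}

\begin{proof}
Let $s$ attain the maximum. Then $u_s^*(\alpha/2)\ge m(f)$, and $\int\im f\le\pi$. This proves (i). One of
the two points $s'=s\pm t$ lies in $[-M,M]$. By \eqref{eq:im},
\[
\log\im\Phi_tf(s'+E)\ge u_s(E)-2\log^+|1/\Phi_tf(s'+E)| .
\]
By \eqref{eq:small} the last term is bounded in $L^1[0,1]$ by a constant depending on $M$. Rearrangement
preserves order and is a contraction in $L^1$, which gives (ii).
\end{proof}

The next lemma spreads the lower bound of Lemma \ref{lem:m}(i) so widely that it can be used at $2^n$
energies at once.

\begin{lemma}\label{lem:spread}
Let $\rho\in\mathcal P(M)$ and $\ell=\lceil n^{2/3}\rceil$. With probability tending to $1$ as $n\to\infty$,
uniformly in $f\in\mathcal S_+$, the function $F=\Phi_{a_1}\cdots\Phi_{a_\ell}f$ satisfies
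\[
\bigl|\{E:\ |E|\le\sqrt n,\ \log\im F(E)<m(f)-n^{3/4}\}\bigr|\le4^{-n}.
\]
\end{lemma}

\begin{proof}
Write $V_f=\im f/(1+|f|^2)$. Split the fields into three consecutive blocks, of lengths $2w$, $v$ and $u$,
where $w=\lceil3\log n\rceil$ and $u=\lfloor\ell/2\rfloor$. The last block acts first. For large $n$ all
energies below have modulus at most $n$.

\underline{Step I.} Let $F_0$ be the result of applying the last two blocks to $f$. We claim that, with
probability tending to $1$,
\begin{equation}\label{eq:start}
\bigl|\{E:\ |E|\le2\sqrt n,\ V_{F_0}(E)<e^{m(f)}n^{-9\ell}\}\bigr|\le1/n .
\end{equation}
Let $A$ be the set from Lemma \ref{lem:m}(i). The function $e\mapsto\mathbb P(e+2a_1\in A)$ is supported in
$[-3M,3M+1]$ and has integral at least $\alpha/2$. Its modulus of continuity is bounded in terms of $\rho$
alone. So it is at least $\beta$ on an interval $J$ of length $r$, where $\beta,r>0$ depend only on $\rho$,
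$M$ and $\alpha$.

Let $b_1,\dots,b_u$ be the last block and $b=\sum b_i$. Let $J'$ be the set of $e\in J$ such that
$e+2b_i\in A$ for some $i$. Then $\E|J\setminus J'|\le r(1-\beta)^u$. A vertex at the top of this block with
energy in $J'+b$ has a descendant at the bottom with energy in $A$: take all signs plus except the $i$-th.

With probability tending to $1$ we have $|b|\le\sqrt n$. By Lemma \ref{lem:sums}, applied to the middle block,
at most $\ell$ translates $J+b+U(y)$, $|y|=v$, then cover $[-2\sqrt n,2\sqrt n]$. We have obtained at most
$\ell^2$ paths through the two blocks. For all $|E|\le2\sqrt n$ outside a set of measure $\ell|J\setminus J'|$,
one of them ends at an energy in $A$.

These paths contain $O(\ell^3)=O(n^2)$ vertices. By \eqref{eq:small} and (S3), outside a further set of measure
$O(n^{-2})$, every iterate of $f$ evaluated at one of these vertices has modulus in $[n^{-4},n^4]$. Applying
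\eqref{eq:im} along the successful path gives \eqref{eq:start}.

\underline{Step II.} Let $\kappa=1/(2+2(n+2)^2)$. For any $h\in\mathcal S_+$ and $h_1=\Phi_th$ we have
\[
V_{h_1}(E)=\frac{\im h(E-t)+\im h(E+t)}{1+|h_1(E)|^{-2}},\qquad
|h_1(E)|^{-1}\le n+2\max_\pm|h(E\pm t)| .
\]
This has three consequences.
\begin{description}
\item[(a)] $V_{h_1}(E)\ge2\kappa V_h(E')$, where $E'$ is that of the points $E\pm t$ at which $|h|$ is larger.
\item[(b)] If both $|h(E\pm t)|\le1$, then $V_{h_1}(E)\ge2\kappa\max_\pm V_h(E\pm t)$.
\item[(c)] If $|h_1(E)|\ge1$, then $V_{h_1}(E)\ge\frac12\max_\pm V_h(E\pm t)$.
\end{description}
Let $h_2=\Phi_sh_1$, where $s$ and $t$ are independent with density $\rho$. For $\theta>0$ and $R\le2\sqrt n$ put
\[
B=\{|E|\le R:V_h(E)<\theta\},\quad B^\cup=(B+t)\cup(B-t),\quad B^\cap=(B+t)\cap(B-t).
\]
We claim that the set $B_2=\{|E|\le R-2M:V_{h_2}(E)<\kappa^2\theta\}$ is contained in
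\[
\bigl((B^\cup+s)\cap(B^\cup-s)\bigr)\cup(B^\cap+s)\cup(B^\cap-s).
\]
Indeed, let $E$ lie outside this union, $|E|\le R-2M$. By (a), $V_{h_1}\ge2\kappa\theta$ at one of the points
$E\pm s$. If both $|h_1(E\pm s)|\le1$, we conclude by (b). Otherwise, at the point $E'=E\pm s$ where $|h_1|$ is
larger, (c) gives $V_{h_1}(E')\ge\theta/2$, and we conclude by (a).

For any set $B$ we have $\int|(B+t)\cap(B-t)|\,dt=|B|^2/2$. Hence $\E|B_2|\le3M|B|^2$. So, if $|B|\le q$, then
$|B_2|\le q^{3/2}$ with probability at least $1-3Mq^{1/2}$.

\underline{Step III.} Starting from \eqref{eq:start}, apply Step II $w$ times, using the first block. The total
probability of failure is $O(n^{-1/2})$. The final exceptional set has measure at most $n^{-(3/2)^w}\le4^{-n}$,
and the final window contains $[-\sqrt n,\sqrt n]$. The final threshold $e^{m(f)}n^{-9\ell}\kappa^{2w}$ exceeds
$\exp(m(f)-n^{3/4})$ for large $n$. Since $\im F\ge V_F$, the lemma follows.
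\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Suppose that $\rho_k\in\mathcal P(M)$ converge to $\rho$ in $L^1$ and that none of them is of type (ac). Take
$\varepsilon$ from Lemma \ref{lem:good}, and put
\[
c=\varepsilon^4/25600,\qquad\alpha=c/(4K),
\]
where $K=K(M)\ge1$ is fixed in Step II. Let $n$ be large with $\mathbf P(\mathcal D_n)\ge1/2$, and let
$L=n+\lceil n^{2/3}\rceil$. We keep $n$ fixed while $k\to\infty$.

\underline{Step I. Nearly real boundary values.} Let the fields $a^k_j$ be i.i.d. with density $\rho_k$, and put
$f^k_N=\Phi_{a^k_1}\cdots\Phi_{a^k_N}f_*$. By \eqref{eq:forget}, as $N\to\infty$ these functions converge to a
function $g^k\in\mathcal S$, and by assumption $|\vartheta(g^k)|=1$ a.e. Testing (S4) against $\vartheta(g^k)$ we get
\[
\E\int\bigl(1-|\vartheta(f^k_N)|\bigr)\,d\gamma\le1/k\qquad\text{for all }N\ge N_k,
\]
for some $N_k\ge k$. By Lemma \ref{lem:m} the numbers $\E\,m(f^k_N)$ are finite and bounded from above. So we may
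increase $N_k$ to have also
\begin{equation}\label{eq:slow}
\E\,m(f^k_{N_k+L})-\E\,m(f^k_{N_k})\le1 .
\end{equation}

Couple the fields, independently for different $j$, so that $\mathbb P(a^k_j\ne a_j)\le\|\rho_k-\rho\|_1$. Define
\[
g'_L=\Phi_{a^k_{L+1}}\cdots\Phi_{a^k_{L+N_k}}f_*,\qquad g'_{j-1}=\Phi_{a_j}g'_j\quad(1\le j\le L).
\]
A prime always indicates dependence on $k$. Note that the top $L$ levels use the unperturbed fields, and that
$g'_L$ is independent of them.

By \eqref{eq:forget} and Vitali's theorem we may pass to a subsequence along which a.s. $g'_j\to g_j$ in
$\mathbb C_+$, for all $j\le L$. With probability tending to $1$ we have $a^k_j=a_j$ for all $j\le L$. Therefore
\begin{equation}\label{eq:real}
\E\int\bigl(1-|\vartheta(g'_j)|\bigr)\,d\gamma\to0\qquad(j\le L).
\end{equation}
For the same reason, by \eqref{eq:slow}, the variable
\[
\Delta=\min\{m(g'_0)-m(g'_L),\,Kn\}\in[-C_1L,\,Kn]
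\]
satisfies
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\E\,\Delta\le1 .
\end{equation}
We will contradict this inequality.

\underline{Step II. Comparison of the two currents.} Define $\Gamma',Y',p',Q'$ from the functions $g'_j$ as in
Section 4, and put $d(y)=|p'(y)-p(y)|=d(\hat y)$. Let
\[
b(y)=\sqrt{p(y)p'(y)}+\sqrt{p(\hat y)p'(\hat y)} .
\]
By the Cauchy--Schwarz inequality, $-2\log b(y)\ge2-2b(y)\ge d(y)^2$. The numbers $\sqrt{p(y)p'(y)}/b(y)$ are
transition probabilities on $\T$. Hence
\[
\sum_{|x|=n}Q(x)\exp\frac12\Bigl(\log\frac{Q'(x)}{Q(x)}+\sum_{j=1}^nd(x_j)^2\Bigr)\le1 .
\]
Put $\omega(x)=Q(x)/Q(\mathcal G_n)$ if $(E,a)\in\mathcal D_n$ and $x\in\mathcal G_n$, and $\omega(x)=0$ otherwise.
These weights do not depend on $k$. Let $X=X_1+X_2$, where
\[
X_1=\sum_{|x|=n}\omega(x)\sum_{j=0}^{n-1}\log\Bigl|\frac{\Gamma'(x_j)}{\Gamma(x_j)}\Bigr|^2,\qquad
X_2=\sum_{|x|=n}\omega(x)\sum_{j=1}^nd(x_j)^2 .
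\]
Restrict the sum above to $\mathcal G_n$, apply Jensen's inequality, and insert \eqref{eq:Q} for $Q$ and $Q'$.
This gives
\begin{equation}\label{eq:main}
\log Y'(o)\ \ge\ X+\min_{x\in\mathcal G_n}\log Y'(x)-\log(4n^{3/2})\qquad\text{on }\mathcal D_n .
\end{equation}

By \eqref{eq:Q}, $\prod_{j<n}|\Gamma(x_j)|^2\ge4^{-n}n^{-3/2}$ whenever $\omega(x)>0$. So $X\le2Z_n+4n$, where $Z_n$
is formed from $g'_n$. By \eqref{eq:Z} we can fix $K=K(M)$ such that
\begin{equation}\label{eq:trunc}
\mathbf E\,(X-Kn)^+\le1 .
\end{equation}
Finally, $|g_j(i)|$ and $|g'_j(i)|$ lie in $[1/3,1]$ for $j<n$. So (S4) and dominated convergence give
\begin{equation}\label{eq:X1}
\mathbf E\,X_1\to0\qquad(k\to\infty).
\end{equation}

\underline{Step III. The gain at a regular index.} Fix $x$ with $|x|=n$ and $1\le j<n$. Write $y=x_j$ and
$z=x_{j+1}$. Let $\nu$ be the measure $\omega(x)\mathbf 1\{j\text{ is regular for }x\}\,d\mathbf P$, and let $|\nu|$
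be its mass. We claim that
\begin{equation}\label{eq:gain}
\liminf_{k\to\infty}\int\bigl(d(y)+d(z)\bigr)\,d\nu\ \ge\ \frac{\varepsilon^2}{40}\,|\nu| .
\end{equation}
For a uniformly bounded sequence $F=(F_k)$ of random functions of $E\in\R$ put
\begin{gather*}
[F]=\limsup_{k\to\infty}\int|F_k|\,d\nu,\\
\Osc F=\limsup_{\delta\downarrow0}\ \limsup_{k\to\infty}\ \frac1\delta\int_0^\delta\!\!\int|F_k(E+t)-F_k(E)|\,d\nu\,dt .
\end{gather*}
For functions of modulus one we have $\Osc(FG)\le\Osc F+\Osc G$. Translations are continuous in $L^1$, and $\nu$ does
not depend on $k$. Hence $\Osc F=0$ if $F$ does not depend on $k$, and always $\Osc F\le2[F-1]$.

Consider the functions of modulus one
\[
\xi(v)=\bigl(Y'(v)/Y(v)\bigr)^{i},\qquad r(v)=\bigl(p'(v)/p(v)\bigr)^{i},\qquad\chi=|\Gamma'(y)|^{2i}.
\]
If $p(v)\ge\varepsilon$, then $|r(v)-1|\le4d(v)/\varepsilon$. Since $\xi(v)/\xi(\hat v)=r(v)/r(\hat v)$, it follows that
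$[\xi(v)-\xi(\hat v)]\le8[d(v)]/\varepsilon$ for $v=y,z$.

Now make the translation $E\mapsto E+t/2$, $a_j\mapsto a_j-\sigma_jt/2$. It increases $E_y$ by $t$, and it changes
neither $E_{\hat y}$ nor the functions $g_j$ and $g'_j$. So it acts on $\xi(y)$ as the shift $E\mapsto E+t$, and it
leaves $\xi(\hat y)$ unchanged. The measure $\nu$ has a density in the variables $(E,a_j)$, so the translation changes
it by $o(1)$ in total variation as $t\to0$. The triangle inequality gives $\Osc\xi(y)\le2[\xi(y)-\xi(\hat y)]$. The
same argument with $a_{j+1}$ applies to $z$.

By \eqref{eq:im} we have $Y(y)=|\Gamma(y)|^2Y(z)/p(z)$, and likewise with primes. Hence
$\chi=|\Gamma(y)|^{2i}\,\xi(y)\,\overline{\xi(z)}\,r(z)$, and
\begin{equation}\label{eq:osc}
\Osc\chi\le\frac{16}\varepsilon[d(y)]+\frac{16}\varepsilon[d(z)]+\frac8\varepsilon[d(z)]
\le\frac{40}\varepsilon\,[d(y)+d(z)] .
\end{equation}

On the other hand, $|\chi-\vartheta(\Gamma'(y))|=1-|\vartheta(\Gamma'(y))|$. By \eqref{eq:real} and (S4), the mean of
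$\chi$ over $[E,E+\delta]$ converges in $L^1(\nu)$ to the mean of $\vartheta(\Gamma(y))$ over this interval. Also
\[
\frac1\delta\int_0^\delta|\chi(E+t)-\chi(E)|\,dt\ \ge\ 1-\Bigl|\frac1\delta\int_0^\delta\chi(E+t)\,dt\Bigr| .
\]
Let $k\to\infty$ and then $\delta\to0$. The differentiation theorem and the regularity of $j$ give
\[
\Osc\chi\ge\int\bigl(1-|\vartheta(\Gamma(y))|\bigr)\,d\nu\ge\varepsilon|\nu| .
\]
This inequality and \eqref{eq:osc} hold along every subsequence of $k$, which proves \eqref{eq:gain}.

By the Cauchy--Schwarz inequality, $\liminf_k\int(d(y)^2+d(z)^2)\,d\nu\ge\varepsilon^4|\nu|/3200$. Sum over $x$ and $j$.
The masses $|\nu|$ add up to at least $n/4$, and each term of $X_2$ is counted at most twice. So
$\liminf_k\mathbf E\,X_2\ge cn$. Put $\bar X=\min\{X,Kn\}$. By \eqref{eq:trunc} and \eqref{eq:X1},
\begin{equation}\label{eq:EX}
\liminf_{k\to\infty}\mathbf E\,\bar X\ge cn-1 .
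\end{equation}

\underline{Step IV. Conclusion.} The proof of Lemma \ref{lem:good} shows that $\mathbf P(\mathcal D_n)\to1$ along a
subsequence of $n$. We take $n$ from this subsequence. There is then an event $\Omega$ for the fields, whose
probability is $1-o(1)$ as $n\to\infty$, uniformly in $k$, on which the following two statements hold.
\begin{itemize}
\item The set of $E\in[0,1]$ with $(E,a)\notin\mathcal D_n$ has measure at most $\alpha/2$.
\item The conclusion of Lemma \ref{lem:spread} holds for $f=g'_L$ and $F=g'_n$.
\end{itemize}
By the second statement, for $E$ outside a set of measure $2^n4^{-n}\le\alpha/2$, all $x\in\mathcal G_n$ satisfy
$\log Y'(x)\ge m(g'_L)-n^{3/4}$. So on $\Omega$, by \eqref{eq:main},
\[
\log\im g'_0(E)\ge\bar X(E)+m(g'_L)-2n^{3/4}
\]
for all $E\in[0,1]$ outside a set of measure $\alpha$. Taking $s=0$ in the definition of $m(g'_0)$ we obtain
$\Delta\ge\bar X^*(2\alpha)-2n^{3/4}$ on $\Omega$.

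For all values of the fields,
\[
\int_0^1\bar X\,dE\le2\alpha Kn+(1-2\alpha)\bar X^*(2\alpha).
\]
Since $2\alpha K=c/2$, inequality \eqref{eq:EX} gives $\liminf_k\E\,\bar X^*(2\alpha)\ge cn/2-1$. Outside $\Omega$ we use
$\Delta\ge-C_1L$ and $\bar X^*\le Kn$. Altogether
\[
\liminf_{k\to\infty}\E\,\Delta\ \ge\ \frac{cn}2-1-2n^{3/4}-o(1)\,(Kn+C_1L).
\]
For large $n$ this contradicts \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:cont}
Let $\rho\in\mathcal P(M)$. The set of $\lambda>0$ for which $\rho_\lambda$ is of type (ac) is open. At each of its
boundary points $\lambda_c>0$ the spectrum of $H$ is a.s. purely singular, and $A_0(\rho_\lambda)\to0$ as
$\lambda\to\lambda_c$.
\end{corollary}

\begin{proof}
The map $\lambda\mapsto\rho_\lambda$ is continuous in $L^1$ and locally takes values in one class $\mathcal P(M')$. So
the set is open by Theorem \ref{thm:open}, and $A_0(\rho_{\lambda_c})=0$. By Lemma \ref{lem:AB},
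$\limsup_{\lambda\to\lambda_c}A_0(\rho_\lambda)\le2A_\eta(\rho_{\lambda_c})$. Let $\eta\to0$.
\end{proof}

Such boundary points exist, by Corollary \ref{cor:weak} and \cite[Theorem 1.3]{AW}.

\section{Singular continuous spectrum}

Fix $M_0>0$. Let $\mathcal A$ be the set of compactly supported densities in $\mathcal P$ which are bounded by $M_0$
and are of type (ac). Let $\mathcal X$ be the closure of $\mathcal A$ in the norm $\|\cdot\|$ of Section 1.1. It is a
complete metric space, and its elements belong to $\mathcal P$ and are bounded by $M_0$. By Corollary \ref{cor:weak} it
is non-empty when $M_0$ is large.

\begin{theorem}\label{thm:sc}
The densities of type (sc) form a dense $G_\delta$ subset of $\mathcal X$. In particular, for small $\lambda$, arbitrarily
close to the uniform density on $[-\lambda,\lambda]$ there are bounded even densities with finite mean for which the
spectrum of $H$ is a.s. equal to $\R$ and purely singular continuous.
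\end{theorem}

The proof uses the fact that rare strong fields act as barriers for the current.

\begin{lemma}\label{lem:barrier}
Every $\rho\in\mathcal A$ is a limit of elements of $\mathcal X$ which are not of type (ac).
\end{lemma}

\begin{proof}
Let $\rho\in\mathcal P(M)$ and $0<\delta\le1/8$. For a large integer $N$ let $u$ be the uniform density on
$\{4MN\le|t|\le5MN\}$. Put
\[
\rho^s=(1-s)\rho+su,\qquad0\le s\le\delta/N .
\]
These densities are bounded by $M_0$, lie in one class $\mathcal P(M')$, and satisfy $\|\rho^s-\rho\|\le8M\delta$.

We claim that, for large $N$, the density $\rho^{\delta/N}$ is not of type (ac). Let the fields have this density. Call
$j$ \emph{isolated} if $|a_j|\ge4MN$ and $|a_i|\le M$ for $0<|i-j|\le2N$. By the ergodic theorem the isolated indices
have frequency
\[
\frac\delta N\Bigl(1-\frac\delta N\Bigr)^{4N}\ge\frac\delta{2N}.
\]
Take any energy $E$, any infinite path $(x_i)$ and an isolated $j$. One of $|E_{x_{j-1}}|$ and $|E_{x_j}|$ is at least
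$2MN$. Hence $|E_{x_i}|\ge MN$ for at least $N$ indices $i\in[j-N,j+N)$. For different isolated $j$ these ranges are
disjoint. So a.s., for all large $n$ and simultaneously for all energies and paths,
\[
\sum_{i<n}\log^+|E_{x_i}|\ge\frac\delta4\,n\log(MN).
\]
The constant $C_0$ of Lemma \ref{lem:conf} depends only on $M_0$. If $\delta\log(MN)>4C_0$, that lemma excludes type (ac).

Fix such an $N$. By Theorem \ref{thm:open}, the set of $s\in[0,\delta/N]$ for which $\rho^s$ is not of type (ac) is closed.
It contains $\delta/N$ but not $0$. Let $s_0$ be its least element. Then $\rho^{s_0}$ is not of type (ac), and it is the
limit of the densities $\rho^s\in\mathcal A$ as $s\uparrow s_0$. So it lies in $\mathcal X$. Since $\delta$ is arbitrary, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
For $k\ge1$ put
\[
\mathcal O_k=\bigcup_{0<\eta\le1}\{\rho\in\mathcal X:A_\eta(\rho)<1/k\},\qquad
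\mathcal O'_k=\bigcup_{0<\eta\le1}\{\rho\in\mathcal X:B_\eta(\rho)<1/k\}.
\]
By Lemma \ref{lem:AB} these sets are open, $\bigcap_k\mathcal O_k=\{A_0=0\}$ and $\bigcap_k\mathcal O'_k=\{B_0=0\}$. The first
intersection is dense by Lemma \ref{lem:barrier}. The second is dense because it contains $\mathcal A$. By Baire's theorem
$\{A_0=B_0=0\}$ is a dense $G_\delta$ set. By Theorem \ref{thm:pure} it consists exactly of the densities of type (sc) in
$\mathcal X$.
\end{proof}

\begin{remark}
Lemma \ref{lem:barrier} shows that the common bound on the supports cannot be dropped from Theorem \ref{thm:open}. For a
compactly supported $\rho$, Theorem \ref{thm:pure} and Corollary \ref{cor:cont} leave two possibilities at a point of
transition, type (sc) and type (pp). We do not know which of them occurs.
\end{remark}

\end{document}
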